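\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{{\mathsf t}}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\begin{document}

\title{Generic short Koszul modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02 (primary), 13A02, 14E07, 16S37 (secondary)}
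\keywords{Koszul modules, short algebras, linear loci}

\begin{abstract}
Let $R$ be a generic standard graded algebra with Hilbert series
$1+es+rs^2$, where $1\le r\le e-1$, and set $v=(e+\sqrt{e^2-4r})/2$.
It is proved that whenever $q<vp$, the $R$-modules in a dense Zariski
open set of modules with Hilbert series $p+qs$ have linear resolutions.
No linear module exists when $q>vp$. The conclusion can fail for $q=vp$:
over a generic algebra with Hilbert series $1+4s+3s^2$, the non-linear
modules with Hilbert series $2+6s$ are shown to be dense.
\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with minimal free resolutions over a commutative
standard graded algebra $R$ with Hilbert series $H_R(s)=1+es+rs^2$.
A graded $R$-module is \emph{Koszul} if it is generated in degree zero
and its resolution is linear. The Koszul modules with Hilbert series
$p+qs$ form a subset $\LL_{p,q}(R)$, the \emph{linear locus}, of an
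affine space of multiplication tables. Each step of a resolution imposes
an open condition, but there are infinitely many steps, so a non-empty
linear locus need not contain a non-empty open set.

Avramov, Iyengar, and \c Sega \cite{AIS2} asked when $\LL_{p,q}(R)$ is
non-empty, and when its interior is. They proved in \cite[1.6, 1.7]{AIS2}
that if $\LL_{p,q}(R)\ne\varnothing$ for some $p\ge1$, then $R$ is a
Koszul algebra, $e^2\ge4r$ holds, and one has
\[
q\le vp\,,\quad\text{where}\quad v=\big(e+\sqrt{e^2-4r}\big)/2\,.
\tag{$*$}
\]
Their sufficient conditions concern algebras with a \emph{Conca generator}:
a non-zero $x\in R_1$ with $x^2=0$ and $xR_1=R_2$. By Conca
\cite[Thm.\,10]{Co}, generic algebras with $r\le e-1$ have one. For such
algebras, \cite[Thm.\,2]{AIS2} shows that the linear locus is non-empty for
$q\le(e-1)p$, and has non-empty interior for $q\le\max\{e-1,(e-r)p\}$.
The second range is extended to $q\le(e-1)p$ in \cite[Thm.\,3]{AIS2}, when
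$R$ is Gorenstein or $e=r+1\le3$.

Our main result closes the gap between these bounds and $(*)$. The ground
field $k$ is algebraically closed, of any characteristic.

\begin{itheorem}\label{i1}
Assume $1\le r\le e-1$. There is a non-empty open set of algebras $R$ with
$H_R(s)=1+es+rs^2$, such that $\LL_{p,q}(R)$ has non-empty interior for all
integers $p\ge1$ and $0\le q<vp$.

When $r\le e-2$, the following conditions are equivalent for these algebras.
\begin{enumerate}[\quad\rm(i)]
\item $\LL_{p,q}(R)$ is not empty.
\item $\LL_{p,q}(R)$ has non-empty interior.
\item $q\le vp$.
\end{enumerate}
\end{itheorem}

The set of algebras does not depend on $p$ and $q$. For $r=e-1$, the range
$q\le\max\{e-1,p\}$ is replaced by $q\le(e-1)p-1$. For $r\le e-2$ one has
$v>e-1$, so the range of existence is enlarged as well.

Two later developments are related. Ringel and Zhang \cite[Thm.\,6]{RZ}
construct algebras that have a Koszul module with Hilbert series $1+vs$,
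when $v$ is an integer; for $1\le r\le e-2$ it never is. Avramov, Gibbons,
and Wiegand \cite{AGW} have announced a description of all Betti tables over
short Gorenstein algebras, and we claim no novelty for $r=1$.

The only pairs not decided by Theorem~\ref{i1} and $(*)$ have $r=e-1$ and
$q=(e-1)p$; they correspond to constant Betti numbers. Experiments reported
in \cite{AIS2} suggested a non-empty interior there too, and generic algebras
with Hilbert series $1+4s+3s^2$ were singled out as the first unknown case.
The next result, contained in Theorem~\ref{thm:boundary}, gives a negative
answer. Thus, the strict inequality in Theorem~\ref{i1} cannot be relaxed.

\begin{itheorem}\label{i2}
If $R$ is a generic algebra with $H_R(s)=1+4s+3s^2$, then $\LL_{2,6}(R)$ is
not empty, but its interior is empty.
\end{itheorem}

We also enlarge the range in \cite[Thm.\,2]{AIS2} without assuming that $R$
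is generic. The bound below exceeds $\max\{e-1,(e-r)p\}$ whenever $p,r\ge2$.

\begin{itheorem}\label{i3}
If $R$ has a Conca generator and $r\ge1$, then $\LL_{p,q}(R)$ has non-empty
interior for all $p\ge1$ and $0\le q\le(e-r)p+r-1$.
\end{itheorem}

Theorem~\ref{i3} is proved in Section~\ref{sec:syz}. In
Section~\ref{sec:tri} we use three linear forms with pairwise zero products
to obtain an open condition that implies linearity of an entire resolution.
This device is modeled on the Koszul filtrations of Conca, Trung, and Valla
\cite{CTV}, and on the use of Conca generators in \cite{AIS1} and of Conca
ideals in \cite{RZ}. In Section~\ref{sec:top} the condition is verified for
high syzygies of suitable modules when $r=e-1$. A descent on Betti numbers,
in Section~\ref{sec:descent}, completes the proof of Theorem~\ref{i1}.
Section~\ref{sec:constant} contains the proof of Theorem~\ref{i2}, and an
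answer to the question in \cite[6.5]{AIS2} about an algebra of Gasharov and
Peeva.

\section*{Notation}

An \emph{algebra of type $(e,r)$} is a commutative standard graded
$k$-algebra with Hilbert series $1+es+rs^2$; we always assume
$1\le r\le e-1$. These algebras are parametrized by the set $\bA_{e,r}$ of
symmetric bilinear maps $k^e\times k^e\to k^r$ whose values span $k^r$.
It is open in an affine space. A property holds for \emph{generic} points of
an irreducible variety if it holds on a non-empty Zariski open subset.

A \emph{short module} is a finite graded module $M=M_0\oplus M_1$. Those with
Hilbert series $p+qs$ are parametrized by the affine space
\[
\bM_{p,q}=\operatorname{Hom}_k(k^e\otimes k^p,k^q)\,,
\]
which does not depend on $R\in\bA_{e,r}$. The points that are Koszul over $R$
form the set $\LL_{p,q}(R)$. The algebra $R$ is \emph{Koszul} if the module
$k$ is.

We set $u=e-v$, so that $uv=r$. If $r=e-1$, then $u=1$ and $v=e-1$.
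If $r\le e-2$, then $0<u<1$, so the algebraic integers $u$ and $v$ are
irrational.

Tensor products are taken over $k$, and $\phi^\tr$ is the transpose of a
matrix $\phi$.

\section{Syzygies of short modules}\label{sec:syz}

In this section $R$ is an algebra of type $(e,r)$ and all modules are short.
We start with some elementary facts; compare \cite[\S3]{AIS2} and
\cite[\S4]{RZ}.

\begin{chunk}\label{ch:omega}
Define an additive functor $\Omega$ on short modules by setting
\[
(\Omega M)_0=\Ker(R_1\otimes M_0\to M_1)
\quad\text{and}\quad
(\Omega M)_1=R_2\otimes M_0\,.
\]
We say that a subspace $\Lambda\subseteq R_1$ \emph{covers} $M$ if
$\Lambda M_0=M_1$. When $R_1$ covers $M$, the module $(\Omega M)(-1)$ is its
first syzygy. We call $M$ \emph{$n$-step linear} if $R_1$ covers $\Omega^iM$
for $0\le i\le n$. Thus, $M$ is Koszul if and only if this holds for all $n$.
\end{chunk}

\begin{chunk}\label{ch:exact}
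Let $0\to M'\to M\to M''\to0$ be exact. A subspace that covers $M'$ and $M''$
also covers $M$. If $R_1$ covers $M'$, then the Snake Lemma shows that
\[
0\to\Omega M'\to\Omega M\to\Omega M''\to0
\]
is exact. Consequently, extensions of $n$-step linear modules are $n$-step
linear.

A \emph{trimming} of $M$ is a module $M/L$, where $L$ is a subspace of $M_1$.
When $R_1$ covers $M$, the projection $M\to M/L$ induces an exact sequence
\begin{equation}\label{eq:trim}
0\to\Omega M\to\Omega(M/L)\to k^{\dim L}\to0\,.
\end{equation}

Assume $R$ is Koszul. Trimmings of $n$-step linear modules then are $n$-step
linear. If $\LL_{p,q}(R)$ has non-empty interior, then so does
$\LL_{p,q'}(R)$ for $q'\le q$, because the projection
$\bM_{p,q}\to\bM_{p,q'}$ is open and sends each module to a trimming.
\end{chunk}

Open sets will come from the following two sources.

\begin{chunk}\label{ch:families}
The pairs $(R,M)$ with $M$ an $(n-1)$-step linear $R$-module form an open
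subset of $\bA_{e,r}\times\bM_{p,q}$. Over it, the components of $\Omega^nM$
are the fibers of vector bundles, and $R_1$ acts by maps of bundles.
This follows by induction on $n$: a map of vector bundles is surjective on
an open set, and there its kernel is a subbundle.
\end{chunk}

\begin{chunk}\label{ch:jacobi}
Let $X$ be a variety and $Y$ the zero scheme of a morphism
$F\colon X\times\mathbb A^n\to\mathbb A^m$. The points of $Y$ where the
differential of $F$ along $\mathbb A^n$ is surjective form an open subset.
By the Jacobian criterion, its projection to $X$ is smooth, and hence open.
\end{chunk}

\begin{lemma}\label{lem:key}
Let $\Lambda=ka_1+\dots+ka_n\subseteq R_1$ satisfy $\Lambda R_1=R_2$.

If for each $i$ some subspace $\Lambda_i$ with $a_i\Lambda_i=0$ covers $M$,
then $\Lambda$ covers $\Omega M$.
\end{lemma}

\begin{proof}
One has $R_1\otimes M_0=(\Omega M)_0+\Lambda_i\otimes M_0$. Multiplication by
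$a_i$ gives $a_iR_1\otimes M_0=a_i(\Omega M)_0$. Now sum over $i$.
\end{proof}

\begin{chunk}\label{ch:pairs}
Call $(\ell,\ell')\in R_1^2$ a \emph{regular pair} if $\ell\ell'=0$ and
$\ell R_1=R_2=\ell'R_1$. Let $O(R)$ be the set of linear forms that occur in
regular pairs. By \ref{ch:jacobi}, the condition $\ell\in O(R)$ is open in
$(R,\ell)$.

For a regular pair, the module $C_\ell=R/\ell R$ has Hilbert series
$1+(e-1)s$. Multiplication by $\ell$ gives a surjection
$C_{\ell'}\to\Omega C_\ell$, which presents $\Omega C_\ell$ as a trimming of
$C_{\ell'}$. When $R$ is Koszul, \ref{ch:exact} and induction on $n$ show that
$C_\ell$ and $C_{\ell'}$ are $n$-step linear for all $n$, so they are Koszul.

When $r=e-1$ the map $C_{\ell'}\to\Omega C_\ell$ is bijective, and $\ell$
determines $\ell'$ up to a scalar. In this case $(\ell,\ell')$ is a pair of
exact zero divisors, in the sense of \cite{HS}.
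\end{chunk}

\begin{proof}[Proof of Theorem \emph{\ref{i3}}]
Let $x$ be a Conca generator. By Lemma~\ref{lem:key}, if $kx$ covers a module
$X$, then it covers $\Omega X$, so $X$ is Koszul. In particular, $R$ is Koszul.

Consider the modules $X$ for which there exist $\ell\in O(R)$ and $m\in X_0$
with
\[
\ell m=0\quad\text{and}\quad \ell X_0+R_1m=X_1=xX_0+R_1m\,.
\tag{$\dagger$}
\]
The differential of $(\ell,m)\mapsto\ell m$ has image $\ell X_0+R_1m$, so this
is an open condition on $X$, by \ref{ch:jacobi}. It implies that $X$ is Koszul:
the submodule $Rm$ is zero or is a trimming of $C_\ell$, and $kx$ covers $X/Rm$.

Set $U=\{y\in R_1\mid xy=0\}$, write $R_1=U\oplus U'$, and let $N$ be the
cyclic short module with $N_1=R_1/U'$. As $U$ covers $N$, Lemma~\ref{lem:key}
shows that $kx$ covers $\Omega N$. For $M=C_x\oplus N^{p-1}$, the module
$\Omega M$ therefore satisfies $(\dagger)$, with $\ell=x$ and $m$ a generator
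of $\Omega C_x$. By \ref{ch:families}, the point $M$ is interior to
$\LL_{p,q}(R)$, where
\[
q=(e-1)+(e-r)(p-1)=(e-r)p+r-1\,.
\]
Smaller values of $q$ are handled by \ref{ch:exact}.
\end{proof}

\section{Triangles}\label{sec:tri}

In this section $R$ is an algebra of type $(e,r)$ and all modules are short.

\begin{chunk}\label{ch:triangle}
A \emph{triangle} in $R$ is a triple $T=(a,b,c)$ of linear forms with
$ab=bc=ca=0$, for which the following map is surjective:
\begin{equation}\label{eq:jac}
R_1^3\to R_2^3\,,\qquad
(\alpha,\beta,\gamma)\mapsto
(a\beta+b\alpha\,,\ b\gamma+c\beta\,,\ c\alpha+a\gamma)\,.
\end{equation}
Its \emph{sides} are the subspaces $ka+kb$, $kb+kc$, and $kc+ka$. The
surjectivity of \eqref{eq:jac} implies $\Lambda R_1=R_2$ for each side $\Lambda$.

A module $M$ is \emph{$T$-covered} if, for some $n\ge0$, it is $(n-1)$-step
linear and every side of $T$ covers $\Omega^nM$. For $n=0$ the first
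requirement is vacuous.
\end{chunk}

\begin{proposition}\label{prop:tri}
Let $T$ be a triangle in $R$.
\begin{enumerate}[\rm(1)]
\item Every $T$-covered module is Koszul, and $R$ is Koszul.
\item Extensions and trimmings of $T$-covered modules are $T$-covered.
\item If $J$ is a proper subspace of $R_2$, then $T$ is a triangle in $R/J$, and
modules that are $T$-covered over $R$ are $T$-covered over $R/J$.
\item The pairs $(R',M)$, such that $M$ is $T'$-covered for some triangle $T'$
in $R'$, form an open subset of $\bA_{e,r}\times\bM_{p,q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each one of $a,b,c$ annihilates the side spanned by the other two.
By Lemma~\ref{lem:key}, if all sides cover $X$, then all sides cover
$\Omega^iX$ for every $i\ge0$. This proves the first assertion; for the second,
take $X=k$.

(2) By the preceding argument, the integer $n$ in \ref{ch:triangle} may be
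increased. The assertion on extensions thus follows from \ref{ch:exact},
and that on trimmings from \eqref{eq:trim}.

(3) The first assertion is clear. For the second we induce on the integer $n$
in \ref{ch:triangle}; there is nothing to prove for $n=0$. If $n>0$, then
$\Omega_RM$ is $T$-covered over $R/J$ by the induction hypothesis. By (2), so
is its trimming $\Omega_{R/J}M$, and hence so is $M$.

(4) The map \eqref{eq:jac} is the differential of $(a,b,c)\mapsto(ab,bc,ca)$.
By \ref{ch:jacobi}, the variety of triples $(R',M,T')$, with $T'$ a triangle in
$R'$, projects openly to $\bA_{e,r}\times\bM_{p,q}$. By \ref{ch:families}, the
triples with $M$ a $T'$-covered module form an open subset of that variety.
\end{proof}

\begin{lemma}\label{lem:triangle}
For each $e\ge4$, some algebra of type $(e,e-1)$ has a triangle that consists of
linearly independent elements.
\end{lemma}

\begin{proof}
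Set $n=e-3$ and choose $\theta\in k\smallsetminus\{0,-1\}$. Give $R_1$ the
basis $a,b,c,y_1,\dots,y_n$ and $R_2$ the basis
$a^2,b^2,c^2,w_1,\dots,w_{n-1}$. Set $ab=bc=ca=y_iy_j=0$, and
\begin{gather*}
ay_n=c^2\,,\qquad by_n=a^2\,,\qquad cy_1=b^2\,,\\
ay_i=\theta^iw_i\,,\qquad by_i=w_i\,,\qquad cy_{i+1}=w_i
\qquad\text{for}\quad 1\le i<n\,.
\end{gather*}
The map \eqref{eq:jac} sends $(ka+kb+kc)^3$ onto the subspace
\[
W=(ka^2+kb^2)\oplus(kb^2+kc^2)\oplus(kc^2+ka^2)
\]
of codimension $3n$. It suffices to show that if $\alpha=\sum\alpha_iy_i$,
$\beta=\sum\beta_iy_i$, and $\gamma=\sum\gamma_iy_i$ form a triple with image in
$W$, then they are zero. That condition reads $\beta_n=\gamma_n=\alpha_1=0$ and
\[
\theta^i\beta_i+\alpha_i=0\,,\qquad\gamma_i+\beta_{i+1}=0\,,\qquad
\alpha_{i+1}+\theta^i\gamma_i=0\qquad\text{for}\quad1\le i<n\,.
\]
We get $\beta_1=0$, and $\theta^{i-1}\beta_i=\alpha_i=-\theta^i\beta_i$ for
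$1<i<n$. Thus $\beta=0$, whence $\gamma=0=\alpha$.
\end{proof}

\section{Algebras of type $(e,e-1)$}\label{sec:top}

In this section we assume $r=e-1$ and $e\ge4$.

\begin{theorem}\label{thm:top}
A generic algebra $R$ of type $(e,e-1)$ has a triangle $T$ with the following
property. For every $p\ge1$ there exist $\ell_1,\dots,\ell_p\in O(R)$ and a
non-zero element $\lambda$ of degree one in
$N=C_{\ell_1}\oplus\dots\oplus C_{\ell_p}$, such that $N/k\lambda$ is
$T$-covered.
\end{theorem}

The proof follows the single relation $\lambda$ along a resolution, by means of
the operators described next.

\begin{chunk}\label{ch:transfer}
Let $a,b,c$ be the first three standard basis vectors of $k^e$, and let
$\bT\subseteq\bA_{e,e-1}$ be defined by $ab=bc=ca=0$. This set is open in a
linear space, so it is irreducible. Fix $R\in\bT$, set $\Lambda=ka+kb$, and
define a right exact functor on short modules by
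\[
Q(X)=X_1/\Lambda X_0\,.
\]

Let $X$ be short and Koszul, and let $z$ be in $\Lambda$. One has
$X_1=(R_1\otimes X_0)/(\Omega X)_0$, and similarly for $\Omega X$. Since
$c\Lambda=0$, multiplication by $c$ on $R_1\otimes X_0$ and by $z$ on
$R_1\otimes(\Omega X)_0$ induce maps
\[
\frac{X_1}{\Lambda X_0}\longrightarrow
\frac{(\Omega X)_1}{c\,(\Omega X)_0}\longrightarrow
\frac{(\Omega^2X)_1}{\Lambda(\Omega^2X)_0}\,.
\]
Their composition $g_z\colon Q(X)\to Q(\Omega^2X)$ is natural in $X$ and linear
in $z$.

Let $(\ell,\ell')$ be a regular pair with $\ell\notin\Lambda$. The isomorphisms
in \ref{ch:pairs} identify $\Omega^2C_\ell$ with $C_\ell$, so $g_z$ becomes an
endomorphism of the space $Q(C_\ell)=R_1/(\Lambda+k\ell)$, of dimension $e-3$.
It is given by
\begin{equation}\label{eq:g}
g_z(\overline y)=\overline{y''}\,,\quad\text{where}\quad
cy=\ell y'\quad\text{and}\quad zy'=\ell'y''\,.
\end{equation}
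Thus $\chi_\ell(z)=\det(g_z)$ is a form of degree $e-3$ on $\Lambda$, which
$\ell$ determines up to a non-zero scalar. Locally in $(R,\ell)$, the elements
$\ell'$, $y'$, and $y''$ can be chosen to be regular functions, by Cramer's rule.
The coefficients of $\chi_\ell$ then are regular as well.

We say that $\Lambda$ is \emph{separating} if $\chi_{\ell_1}\chi_{\ell_2}$ is
non-zero and squarefree for some $\ell_1,\ell_2$ in $O(R)\smallsetminus\Lambda$.
This is an open condition on $R\in\bT$.
\end{chunk}

\begin{lemma}\label{lem:separating}
There is an algebra in $\bT$ for which $\Lambda$ is separating.
\end{lemma}

\begin{proof}
Set $n=e-3$ and choose distinct $\theta_1,\dots,\theta_n\in k$. On a space $V$
with basis $a,b,c,y_2,\dots,y_n$ define a commutative bilinear product by
\begin{align*}
a*a&=\theta_1c+b\,,& b*b&=c\,,& c*c&=a+b\,,\\
a*y_j&=\theta_jy_j+b\,,& b*y_j&=y_j\,,& c*y_j&=y_j\qquad(2\le j\le n)\,,
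\end{align*}
with all other products of basis elements equal to zero. Set $L_w(y)=w*y$.
Define $R$ by $R_1=V\oplus kx$ and $R_2=xV\cong V$, with $x^2=0$ and $wy=x(w*y)$
for $w,y\in V$.

Put $y_1=c$. For $1\le j\le n$ one then has
\[
L_bL_c(y_j)=y_j\quad\text{and}\quad L_aL_c(y_j)=\theta_jy_j+b\,.
\]
For the regular pair $(x,x)$ the map $g_z$ is induced on $V/\Lambda$ by
$L_zL_c$. In the basis $y_1,\dots,y_n$ we get $g_b=1$ and
$g_a=\diag(\theta_1,\dots,\theta_n)$. Thus, $\chi_x$ has simple zeros at the
points $z_j=a-\theta_jb$.

Fix $j$. Set $w=b$ if $j=1$, and $w=y_j$ otherwise. In both cases one has
\[
L_{z_j}L_c(y_j)=b\,,\qquad L_w(b)=y_j\,,\qquad L_{z_j}L_wL_c(y_j)=0\,.
\]
For $t$ in a neighborhood of $0\in k$, set $w'=-t(1+tL_w)^{-1}(w)$. The elements
$\ell=x+tw$ and $\ell'=x+w'$ form a regular pair. By \eqref{eq:g}, the map $g_z$
on $Q(C_\ell)\cong V/\Lambda$ is induced by
\[
(1+L_{w'})^{-1}L_z(1+tL_w)^{-1}L_c\equiv
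L_zL_c+t(L_wL_z-L_zL_w)L_c\pmod{t^2}\,.
\]
For $z=z_j$ the coefficient of $t$ sends $y_j$ to $y_j$, so we obtain
\[
\chi_\ell(z_j)\equiv t\prod_{i\ne j}(\theta_i-\theta_j)\pmod{t^2}\,.
\]
Hence, for each $j$ the open condition $\chi_\ell(z_j)\ne0$ holds for some
$\ell$. For generic $\ell\in R_1$ the form $\chi_\ell$ is therefore prime to
$\chi_x$. It is also squarefree, because $\chi_x$ is.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:top}}]
Permuting $a,b,c$, we may apply \ref{ch:transfer} to each side of $T=(a,b,c)$.
Let $\bT^\circ\subseteq\bT$ consist of the algebras in which $T$ is a triangle
and all three sides are separating. Each one of these four conditions is open,
and holds somewhere by Lemmas \ref{lem:triangle} and \ref{lem:separating}. As
$\bT$ is irreducible, $\bT^\circ$ is open and non-empty.

Consider the tuples $(R,x_1,\dots,x_e)$, where $x_1,\dots,x_e$ is a basis of
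$R_1$ in which the multiplication table of $R$ lies in $\bT^\circ$. They form an
open subset of the zero scheme of $(x_1x_2,x_2x_3,x_3x_1)$. By \ref{ch:jacobi},
its image in $\bA_{e,e-1}$ is open. It thus suffices to prove the theorem for
$R\in\bT^\circ$.

For each side, $\chi_\ell$ is squarefree for generic $\ell$, and no point of that
side, other than $0$, is a zero of all the $\chi_\ell$. We may therefore choose
$\ell_1,\dots,\ell_p$ successively, so that $\chi_{\ell_1}\cdots\chi_{\ell_p}$ is
non-zero and squarefree for all three sides.

Set $N=\bigoplus_iC_{\ell_i}$ and $d=p(e-3)$. For a side $\Lambda$, the
endomorphism $g_z$ of the $d$-dimensional space $Q(N)$ has determinant
$\prod_i\chi_{\ell_i}(z)$. Choose a basis $z,z'$ of $\Lambda$ with $g=g_z$
invertible. The map $h=g^{-1}g_{z'}$ has $d$ distinct eigenvalues, so a generic
vector of $Q(N)$ is cyclic for $h$. Pick $\lambda\in N_1$ such that, for all three
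sides, the vectors $g^i(\overline\lambda)$ with $0\le i\le d$ are cyclic for $h$.
The module $M=N/k\lambda$ is Koszul, by \ref{ch:exact} and \ref{ch:pairs}.
We prove that each side $\Lambda$ covers $\Omega^{2d}M$.

For $i\ge1$, we get from \ref{ch:exact} an exact sequence
\[
0\to\Omega^{2i}N\to\Omega^{2i}M\to\Omega^{2i-1}k\to0\,.
\]
As $\Lambda$ covers every $\Omega^jk$, the map
$Q(\Omega^{2i}N)\to Q(\Omega^{2i}M)$ is surjective; this also holds for $i=0$.
Iterate the isomorphism $\Omega^2N\cong N$ to identify $\Omega^{2i}N$ with $N$,
and let $K_i\subseteq Q(N)$ be the kernel of that map. Naturality of $g_z$ and
$g_{z'}$ yields
\[
g(K_i)+gh(K_i)\subseteq K_{i+1}\,.
\]
Since $\overline\lambda$ is in $K_0$, we get $g^i(\overline\lambda)\in K_i$ and
$1\le\dim K_0\le\dots\le\dim K_d\le d$. For some $i<d$ one thus has
$\dim K_i=\dim K_{i+1}$. This gives $K_{i+1}=g(K_i)$, and hence
$h(K_i)\subseteq K_i$. As $K_i$ contains a cyclic vector, it equals $Q(N)$.
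It follows that $K_d=Q(N)$; that is, $Q(\Omega^{2d}M)=0$.
\end{proof}

\section{Descent on Betti numbers}\label{sec:descent}

In this section we prove Theorem~\ref{i1}. It is convenient to describe modules
by means of presentations.

\begin{chunk}\label{ch:presentations}
Let $\bP_{m,n}$ be the space of $m\times n$ matrices with entries in $R_1$.
For $\phi\in\bP_{m,n}$, let $M(\phi)$ be the quotient of $R^m$ by $R_2^m$ and
the span of the columns of $\phi$. We say that $\phi$ is \emph{full} if the map
$R_1^n\to R_2^m$ that it defines is surjective.

Suppose the columns of $\phi$ are linearly independent over $k$. By definition,
$R_1$ covers $\Omega M(\phi)$ if and only if $\phi$ is full. When $\phi$ is full
and a matrix $\psi$ of linear forms satisfies $\phi\psi=0$, the module
$\Omega M(\phi)$ is a trimming of $M(\psi)$. The two are isomorphic if the
columns of $\psi$ span the kernel of $R_1^n\to R_2^m$.

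For $q\le ep$, the surjective maps in $\bM_{p,q}$ and the matrices in
$\bP_{p,ep-q}$ with independent columns both form principal bundles over the
Grassmannian of subspaces of codimension $q$ in $R_1^p$; compare
\cite[2.4]{AIS2}. Therefore, $\LL_{p,q}(R)$ has non-empty interior if and only
if $M(\phi)$ is Koszul for generic $\phi\in\bP_{p,ep-q}$.
\end{chunk}

The first lemma provides the base of the descent, and the second one the step.

\begin{lemma}\label{lem:base}
Assume $r\le e-2$, or $(e,r)=(3,2)$. A generic algebra $R$ of type $(e,r)$ is
Koszul, and $\LL_{p,(e-1)p}(R)$ has non-empty interior for all $p\ge1$.
\end{lemma}

\begin{proof}
It suffices to find one algebra of type $(e,r)$ with a triangle $T$ and a
$T$-covered module $M\in\bM_{1,e-1}$. Indeed, by Proposition~\ref{prop:tri},
a generic $R$ then has a triangle $T'$ for which $M$ is $T'$-covered. Each $M^p$
is $T'$-covered as well, so it is interior to $\LL_{p,(e-1)p}(R)$.

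When $e=3$, let $R_1$ have a basis $a,b,c$ with $ab=bc=ca=0$, such that any two of
$a^2,b^2,c^2$ span $R_2$. This basis is a triangle, and its sides cover
$R/(a+b+c)R$.

When $e\ge4$, Theorem~\ref{thm:top} with $p=1$ gives an algebra $R'$ of type
$(e,e-1)$, a triangle $T$, a regular pair $(\ell,\ell')$, and an element
$\lambda\in R'_1$, such that $R'/(\ell,\lambda)$ is $T$-covered. Choose a
subspace $J\subseteq R'_2$ of dimension $e-1-r\ge1$ that contains
$\ell'\lambda$, and set $R=R'/J$. Over $R$, the cyclic module $\Omega C_{\ell'}$
is annihilated by $\ell$ and $\lambda$, so it is a trimming of
$R'/(\ell,\lambda)$. It is $T$-covered, by Proposition~\ref{prop:tri}, and hence
so is $C_{\ell'}$.
\end{proof}

\begin{lemma}\label{lem:step}
A generic algebra $R$ of type $(e,r)$ has the following property. For all
integers $m\ge n\ge l\ge0$ with $rm+l\le en$, the set
\[
Y_{m,n,l}=\{(\phi,\psi)\in\bP_{m,n}\times\bP_{n,l}\mid
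\phi\psi=0\,,\text{ and both $\phi$ and $\psi^\tr$ are full}\,\}
\]
is non-empty and irreducible, and its projections to $\bP_{m,n}$ and $\bP_{n,l}$
are open.
\end{lemma}

\begin{proof}
The differential of $(\phi,\psi)\mapsto\phi\psi$ is surjective along $\psi$ when
$\phi$ is full, and along $\phi$ when $\psi^\tr$ is full. By \ref{ch:jacobi},
both projections are open, and $Y_{m,n,l}\ne\varnothing$ is an open condition
on $R$. The set $Y_{m,n,l}$ is open in a vector bundle over the set of full
matrices $\phi$, so it is irreducible when it is not empty.

The triples $(m,n,l)$ in the statement form a monoid, which is finitely generated
by Gordan's Lemma. Block diagonal matrices show that, for fixed $R$, the triples
with $Y_{m,n,l}\ne\varnothing$ are closed under addition. Only finitely many open
conditions on $R$ are thus involved, and it remains to show that each one can be
satisfied.

Choose $w_1,\dots,w_e\in k^r$ so that any $r$ of them are linearly independent.
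Let $R_1$ have a basis $x_1,\dots,x_e$ with $x_i^2=w_i$, and $x_ix_j=0$ for
$i\ne j$. Given a non-zero triple $(m,n,l)$, form the list
$1,\dots,1,2,\dots,2,\dots,e,\dots,e$, with each integer repeated $n$ times.
Distribute its terms cyclically among sets $I_1,\dots,I_m$. As $n\le m$, each
integer lies in exactly $n$ of these sets. As $rm+l\le en$ and $l\le m$, one has
$|I_j|\ge r$ for all $j$, and $|I_j|\ge r+1$ for $j\le l$.

For each $i$, label the standard basis vectors of $k^n$ as $\epsilon_{ij}$, where
$j$ ranges over the $n$ indices with $i\in I_j$. For each $j\le l$, choose a
non-trivial relation $\sum_{i\in I_j}c_{ij}w_i=0$; it has at least $r+1$ non-zero
coefficients. Let the $j$th rows of $\phi$ and of $\psi^\tr$ be, respectively,
\[
\sum_{i\in I_j}x_i\epsilon_{ij}\quad(1\le j\le m)
\qquad\text{and}\qquad
\sum_{i\in I_j}c_{ij}x_i\epsilon_{ij}\quad(1\le j\le l)\,.
\]
The $(j,j')$ entry of $\phi\psi$ vanishes for $j\ne j'$, and equals
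$\sum_{i\in I_j}c_{ij}w_i=0$ for $j=j'$. For $i\in I_j$, the matrix $\phi$ sends
$x_i\epsilon_{ij}$ to the vector with $w_i$ in position $j$ and zeros elsewhere.
Since $|I_j|\ge r$, it is full. The same computation, with $c_{ij}w_i$ in place
of $w_i$, shows that $\psi^\tr$ is full.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{i1}}]
Assume first $r=e-1$. By \ref{ch:exact}, it suffices to treat one value
$q\ge(e-1)p-1$ for each $p$. For $e=2$ a generic algebra has a Conca generator, so
Theorem~\ref{i3} applies. For $e=3$ use Lemma~\ref{lem:base}. For $e\ge4$, the
module $N/k\lambda$ from Theorem~\ref{thm:top} is interior to
$\LL_{p,(e-1)p-1}(R)$, by Proposition~\ref{prop:tri}.

Assume next $r\le e-2$, and let $R$ satisfy the conclusions of Lemmas
\ref{lem:base} and \ref{lem:step}. By induction on $m\ge1$ we prove:
\[
\text{If $n>um$, then $M(\phi)$ is Koszul for generic $\phi\in\bP_{m,n}$.}
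\]

For $n=m$ this holds by Lemma~\ref{lem:base} and \ref{ch:presentations}.
Adding columns to $\phi$ replaces $M(\phi)$ by a trimming, so it holds for
$n\ge m$. As $u>0$, this includes the case $m=1$.

Suppose $um<n<m$ and set $l=\min\{n,en-rm\}$. One has $n>un$, because $u<1$, and
\[
(en-rm)-un=v(n-um)>0\,.
\]
Thus $l>un$, so $M(\psi)$ is Koszul for generic $\psi\in\bP_{n,l}$, by the
induction hypothesis. Lemma~\ref{lem:step} applies to $(m,n,l)$. It shows that
for generic $\phi\in\bP_{m,n}$ there is a $\psi$ with $(\phi,\psi)\in Y_{m,n,l}$
and $M(\psi)$ Koszul. A generic $\phi$ also has independent columns, so
$\Omega M(\phi)$ is a trimming of $M(\psi)$. Hence $M(\phi)$ is Koszul, and the
induction is complete.

The inequality $q<vp$ is equivalent to $ep-q>up$, so \ref{ch:presentations} gives
the first assertion of the theorem. As $v$ is irrational, it yields
(iii)$\implies$(ii). The implication (ii)$\implies$(i) is trivial, and
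(i)$\implies$(iii) is $(*)$.
\end{proof}

\section{Constant Betti numbers}\label{sec:constant}

In this section $R$ is an algebra of type $(4,3)$, unless stated otherwise.
We view each $\xi\in R_2^*$ as the symmetric bilinear form $(y,z)\mapsto\xi(yz)$
on $R_1$, and also as a map $R_1\to R_1^*$.

For $p=1,2$, let $G_p$ be the Grassmannian of $p$-dimensional subspaces of
$R_1^p$. We represent a point by a matrix $\phi\in\bP_{p,p}$ whose \emph{rows}
span it. Fullness of $\phi$, and the isomorphism class of $M(\phi)$, depend only
on that point.

\begin{theorem}\label{thm:boundary}
Let $R$ be a generic algebra of type $(4,3)$.

For every $n\ge2$ there is an irreducible hypersurface of degree $4n(n-1)$ in
$G_2$, such that for generic $\phi$ on it $M(\phi)$ is $n$-step linear, but is not
$(n+1)$-step linear.

The set $\LL_{2,6}(R)$ is non-empty and has empty interior.
\end{theorem}

We express $\Omega$ as the composition of a birational involution of $G_2$ with
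transposition, and follow the degrees and multiplicities of hypersurfaces under
its iterates. Such bookkeeping is classical for plane Cremona transformations;
see, for instance, Nagata \cite{Na}. The corresponding involution of
$G_1=\mathbb P^3$ is the classical cubo-cubic transformation.

\begin{chunk}\label{ch:generic}
We assume that $R$ has the following properties.
\begin{enumerate}[\quad\rm(a)]
\item There is a regular pair $(x,x')$.
\item One has $\dim\ell R_1\ge2$ for each non-zero $\ell\in R_1$.
\item Each non-zero $\xi\in R_2^*$ has rank at least $3$, and the quartic form
$\det(\xi)$ on $R_2^*$ is irreducible.
\item For some basis $\xi_1,\xi_2,\xi_3$ of $R_2^*$ the map $\xi_2$ is invertible
and, with $\tau=\xi_2^{-1}\xi_1$, the form
$\omega(y,z)=\xi_3(y\,\tau(z)-\tau(y)\,z)$ is non-degenerate.
\end{enumerate}

Each one holds generically. Condition (a) is open by \ref{ch:pairs}, and holds in
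any algebra with a Conca generator. The $3\times4$ matrices of rank at most $1$
have codimension $6>\dim\mathbb P^3$, which gives (b). The symmetric $4\times4$
matrices of rank at most $2$ have codimension $3>\dim\mathbb P^2$, and the
determinant of the generic symmetric matrix is irreducible; Bertini's Theorem now
gives (c). Condition (d) is open, both on $R$ and on the basis. When $\xi_2$ is
the identity matrix and $\xi_1=\diag(\theta_1,\dots,\theta_4)$ with distinct
$\theta_i$, one has $\omega_{ij}=(\theta_j-\theta_i)(\xi_3)_{ij}$, so $\omega$ can
be any alternating form.
\end{chunk}

Let $D_p\subseteq G_p$ be the subscheme defined by the maximal minors of the map
$\phi\colon R_1^p\to R_2^p$. Its points are the matrices that are not full. The
\emph{corank} of $\phi$ is the dimension of the cokernel of that map.

\begin{lemma}\label{lem:D}
For $p=1,2$ the scheme $D_p$ is irreducible of codimension $p+1$. At its generic
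point it is reduced and the corank is $1$. The corank is $1$ on all of $D_1$.
\end{lemma}

\begin{proof}
Near a point of corank one, a matrix of regular functions is equivalent to the
direct sum of an identity matrix and a single row. There, the scheme of pairs
consisting of a point and a line in the left kernel projects isomorphically onto
the scheme of maximal minors.

For $p=1$, apply this remark to both projections of the scheme
\[
\{(\xi,\ell)\in\mathbb P^2\times\mathbb P^3\mid\xi(\ell R_1)=0\}\,.
\]
By (b) and (c), it is isomorphic to $D_1$ and to the integral curve
$\det(\xi)=0$.

For $p=2$ we work with the scheme $D\subseteq\bP_{2,2}=\mathbb A^{16}$ defined by
the same minors. Each component of $D$ has dimension at least $13$, by the
standard bound for maximal minors of a $6\times8$ matrix. A non-zero
$\xi=(\xi_1,\xi_2)\in(R_2^*)^2$ annihilates $\phi(R_1^2)$ if and only if the
columns of $\phi$ lie in
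\[
K_\xi=\Ker\big((\xi_1,\xi_2)\colon R_1^2\to R_1^*\big)\,.
\]
This space has dimension $4$, unless $\xi_1$ and $\xi_2$ have a common non-zero
null vector. By (b) and (c), that happens only when both are multiples of one
singular form. Such $\xi$ form a surface in $\mathbb P^5$, and have $\dim K_\xi=5$.

The scheme of pairs $(\xi,\phi)\in\mathbb P^5\times\bP_{2,2}$ with
$\xi\phi(R_1^2)=0$ thus consists of an open subscheme, which is a vector bundle
of total dimension $13$, and a closed subset of dimension $12$. It maps onto $D$,
with projective spaces as fibers. Hence $D$ is irreducible of dimension $13$, and
the generic fiber is a single point of the vector bundle. The opening remark
shows that $D$ is generically reduced. These properties pass to $D_2$, as the
matrices with dependent rows form a set of dimension $9$.
\end{proof}

\begin{chunk}\label{ch:sigma}
Fix $p\in\{1,2\}$. The homogeneous coordinate ring $S$ of $G_p$ is factorial. It
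is the ring of polynomial functions on $\bP_{p,p}$ invariant under the left action
of $\mathrm{SL}_p$, graded so that the Pl\"ucker coordinates $P$ have degree $1$.

For $\phi\notin D_p$, let $\sigma(\phi)\in G_p$ be the kernel of
$\phi\colon R_1^p\to R_2^p$. It is the unique $\phi'\in G_p$ with
$\phi\,(\phi')^\tr=0$, and this relation is symmetric in $\phi$ and $\phi'$.
A full matrix in $\bP_{p,p}$ has independent columns, because $4(p-1)<3p$, so
\ref{ch:presentations} gives
\begin{equation}\label{eq:syz}
\Omega M(\phi)\cong M(\sigma(\phi)^\tr)\,.
\end{equation}

The Pl\"ucker coordinates of $\sigma(\phi)$ are the signed maximal minors that
define $D_p$. They lie in $S_3$, and so define a ring homomorphism
$\sigma^*\colon S\to S$ that triples degrees. When $\phi$ and $\sigma(\phi)$ are
both full, as happens for the scalar matrix $x$, one has $\sigma\sigma(\phi)=\phi$.
Since $S$ is factorial, there is a non-zero $\Delta_p\in S_8$ with
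\begin{equation}\label{eq:delta}
\sigma^*\sigma^*(P)=\Delta_p\,P\quad\text{for all }P\,.
\end{equation}
One has $\Delta_p(\phi)\ne0$ if and only if $\phi$ and $\sigma(\phi)$ are full,
and $\sigma$ is an involution of the open set so defined.

For a non-zero form $f\in S$, let $\mu(f)$ denote its order in the regular local
ring of $G_p$ at the generic point of $D_p$.
\end{chunk}

\begin{lemma}\label{lem:delta}
For $p=1,2$ the form $\Delta_p$ is irreducible, and $\sigma$ maps the hypersurface
$V(\Delta_p)$ dominantly to $D_p$. For each non-zero form $f\in S$ one has
$\ord_{\Delta_p}(\sigma^*f)=\mu(f)$.
\end{lemma}

\begin{proof}
Let $Z\subseteq G_p\times G_p$ be the subscheme defined by
$\phi\,(\phi')^\tr=0$, with projections $\pi$ and $\pi'$. Both are isomorphisms
over $G_p\smallsetminus D_p$, and there $\sigma=\pi\circ(\pi')^{-1}$. Let
$E\subseteq Z$ be the preimage under $\pi$ of the locus of corank one. It is a
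$\mathbb P^p$-bundle over an open subset of $D_p$, so it is irreducible.

By Lemma~\ref{lem:D}, over the local ring at the generic point of $D_p$ the map
$R_1^p\to R_2^p$ is equivalent to the direct sum of an identity matrix and a row
$(t_0,\dots,t_p)$, whose entries are a regular system of parameters. Over that
ring, $Z$ parametrizes the hyperplanes annihilated by this row; its equations are
$t_ih_j=t_jh_i$, with $h\in\mathbb P^p$. It is thus the blow-up of the closed
point. Hence the local ring of $Z$ at the generic point of $E$ is the discrete
valuation ring of $\mu$.

We claim that $\pi'(E)\not\subseteq D_p$. For $p=1$ one has
\begin{equation}\label{eq:image}
\pi'(E)\smallsetminus D_1=V(\Delta_1)\smallsetminus D_1\,,
\end{equation}
and this set is not empty because $D_1$ has codimension $2$. Choose, accordingly,
$\ell\in D_1$ and $\ell'\notin D_1$ with $\ell\ell'=0$. The pair
$(\diag(\ell,x),\diag(\ell',x'))$ proves the claim for $p=2$.

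It follows that $\pi'$ identifies the valuation ring above with the local ring of
$G_p$ along $V(\delta)$, for some irreducible $\delta\in S$. Thus, $\sigma$ maps
$V(\delta)$ dominantly to $D_p$, and $\ord_\delta(\sigma^*f)=\mu(f)$ for all $f$.
The forms $\sigma^*(P)$ define the generically reduced scheme $D_p$, so
\eqref{eq:delta} gives
\[
\ord_\delta(\Delta_p)=\min_P\ord_\delta(\sigma^*\sigma^*P)
=\min_P\mu(\sigma^*P)=1\,.
\]

It remains to prove that $\Delta_p$ is irreducible. For $p=1$, formula
\eqref{eq:image} yields $V(\Delta_1)=V(\delta)$, so $\Delta_1$ is a scalar multiple
of $\delta$. The non-zero maximal minors of a block diagonal matrix are products
of maximal minors of the blocks, so one has
\[
\Delta_2(\diag(\ell,x))=\pm\Delta_1(x)\Delta_1(\ell)
\quad\text{for all}\quad\ell\in R_1\,.
\]
As $\Delta_1(x)\ne0$, a factorization of $\Delta_2$ into forms of positive degree
would induce one of $\Delta_1$.
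\end{proof}

From now on we set $G=G_2$, $D=D_2$, and $\Delta=\Delta_2$. Let $D^\tr\subseteq G$
be the set of those $\phi$ for which $\phi^\tr$ is not full. By the proof of
Lemma~\ref{lem:D}, it is irreducible of codimension $3$. The next lemma is
specific to $2\times2$ matrices in four variables.

\begin{lemma}\label{lem:transpose}
The form $\Delta$ does not vanish identically on $D^\tr$, and $\sigma$ maps
$D^\tr$ dominantly to itself.
\end{lemma}

\begin{proof}
First we show $D^\tr\not\subseteq D$. Take $\ell\in D_1$. By (b) and the equality
$x'R_1=R_2$, there is a $w\in R_1$ with $\ell R_1+kwx'=R_2$. Set
\[
\phi=\begin{pmatrix}\ell&w\\0&x\end{pmatrix}.
\]
The space $\phi(R_1^2)$ contains $(\ell R_1+kwx')\oplus0$ and maps onto the second
copy of $R_2$, so $\phi$ is full. The first row of $\phi^\tr$ is $(\ell,0)$, so
$\phi^\tr$ is not full.

Now let $(\xi_1,\xi_2)$ range over the non-empty open set of pairs that extend to
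a basis as in (d). In the notation of the proof of Lemma~\ref{lem:D}, one has
\[
K_{(\xi_1,\xi_2)}=\{(y,-\tau y)\mid y\in R_1\}
\quad\text{and}\quad
K_{(\xi_2,-\xi_1)}=\{(\tau z,z)\mid z\in R_1\}\,.
\]
For a two-dimensional subspace $W\subseteq R_1$, with orthogonal complement
$W^\perp$ under $\omega$, define points of $G$ by
\[
\phi=\{(y,-\tau y)\mid y\in W\}
\quad\text{and}\quad
\phi'=\{(\tau z,z)\mid z\in W^\perp\}\,.
\]
The triples $(\xi_1,\xi_2,W)$ form an irreducible variety. By the proof of
Lemma~\ref{lem:D}, both $\phi$ and $\phi'$ define dominant maps from it to $D^\tr$.
For a generic triple, $\phi$ and $\phi'$ are therefore full.

The entries of $\phi\,(\phi')^\tr$ have the form $y\,\tau(z)-\tau(y)\,z$, with
$y\in W$ and $z\in W^\perp$. The form $\xi_3$ vanishes on them by the choice of
$W^\perp$. So do $\xi_2$ and $\xi_1$, in view of
\begin{align*}
\xi_2(y\,\tau(z))&=\xi_1(yz)=\xi_2(\tau(y)\,z)\,,\\
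\xi_1(y\,\tau(z))&=\xi_2(\tau(y)\,\tau(z))=\xi_1(\tau(y)\,z)\,.
\end{align*}
Thus $\phi\,(\phi')^\tr=0$. For a generic triple we get $\sigma(\phi)=\phi'$ and
$\Delta(\phi)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:boundary}}]
Call an irreducible form $f\in S$ \emph{stable} if $V(f)$ is preserved by right
multiplication by $\mathrm{GL}_2$; we identify forms that differ by a non-zero
scalar. The group $\mathrm{SL}_2$ is connected and has no non-trivial characters.
Hence a stable $f$ is an irreducible polynomial on $\bP_{2,2}$, invariant under
$\mathrm{SL}_2$ on both sides, and $f^\tr(\phi)=f(\phi^\tr)$ is a stable form of
the same degree. Set $\nu(f)=\mu(f^\tr)$; this is the order of $f$ along $D^\tr$.
Write
\[
[f]=(\deg f,\mu(f),\nu(f))\,.
\]

One has $\sigma(\phi\gamma)=\sigma(\phi)(\gamma^\tr)^{-1}$ for
$\gamma\in\mathrm{GL}_2$, so $\Delta$ is stable. Computing $(\sigma^*)^3(P)$ in two
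ways from \eqref{eq:delta}, we get $\sigma^*\Delta=\Delta^3$. Lemmas
\ref{lem:delta} and \ref{lem:transpose} now give $[\Delta]=(8,3,0)$.

Let $f\ne\Delta$ be stable, with $[f]=(d,\mu,\nu)$. By Lemma~\ref{lem:delta} one
has $\sigma^*f=\Delta^\mu f^\sigma$, with $f^\sigma$ prime to $\Delta$. As $\sigma$
is an involution of $G\smallsetminus V(\Delta)$, the form $f^\sigma$ is stable and
$(f^\sigma)^\sigma=f$. Comparison of degrees yields
\[
\deg f^\sigma=3d-8\mu\quad\text{and}\quad d=3\deg f^\sigma-8\mu(f^\sigma)\,.
\]
By Lemma~\ref{lem:transpose}, the map $\sigma$ induces an automorphism of the local
ring of $G$ at the generic point of $D^\tr$, where $\Delta$ does not vanish; hence
$\nu(f^\sigma)=\nu$. Altogether,
\[
[f^\sigma]=(3d-8\mu\,,\ d-3\mu\,,\ \nu)\,.
\]

Set $f_2=\Delta$ and $f_{n+1}=(f_n^\tr)^\sigma$. We claim that $f_n$ is defined
for all $n\ge2$, and
\[
[f_n]=\big(4n(n-1)\,,\ n^2-1\,,\ n(n-2)\big)\,.
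\]
This holds for $n=2$. If it holds for $n$, then
$\nu(f_n^\tr)=n^2-1\ne0=\nu(\Delta)$. Thus $f_n^\tr\ne\Delta$, so $f_{n+1}$ is
defined. Transposition interchanges $\mu$ and $\nu$, so the formula for
$[f^\sigma]$ gives $[f_{n+1}]=(4n(n+1),n^2+2n,n^2-1)$, as claimed.

The operation $\phi\mapsto\sigma(\phi)^\tr$ is defined on matrices up to row and
column operations. By construction, and by Lemmas \ref{lem:delta} and
\ref{lem:transpose}, it takes generic points to generic points along the chain
\[
V(f_n)\dashrightarrow V(f_{n-1})\dashrightarrow\cdots\dashrightarrow V(f_2)
\dashrightarrow D^\tr\dashrightarrow D\,.
\]
Generic points of the first $n$ varieties are full, and no point of $D$ is.
By \eqref{eq:syz} and \ref{ch:presentations}, for generic $\phi\in V(f_n)$ the
module $M(\phi)$ is $n$-step linear and is not $(n+1)$-step linear.

The hypersurfaces $V(f_n)$ are distinct, so no proper closed subset of $G$
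contains all of them. The matrices $\phi$ with $M(\phi)$ not Koszul are therefore
dense, and $\LL_{2,6}(R)$ has empty interior, by \ref{ch:presentations}. This set
contains $C_x\oplus C_x$, because $\Omega C_x\cong C_{x'}$ and
$\Omega C_{x'}\cong C_x$.
\end{proof}

The next two examples show that genericity is needed in Theorems \ref{i2} and
\ref{i1}, respectively. The first one answers both parts of the question in
\cite[6.5]{AIS2}; the algebra comes from Gasharov and Peeva \cite{GP}.

\begin{example}
For $a\in k\smallsetminus\{0,\pm1\}$ set
\[
R=\frac{k[x_1,x_2,x_3,x_4]}
{(x_1^2,\ x_2^2,\ x_3^2,\ x_4^2,\ x_3x_4,\ ax_1x_3+x_2x_3,\ x_1x_4+x_2x_4)}\,.
\]
The set $\LL_{p,3p}(R)$ has non-empty interior for every $p\ge1$. The set of
modules $M\in\LL_{2,6}(R)$ with $\Omega^2M\cong M$ has empty interior.

Indeed, after column operations a generic $\phi\in\bP_{p,p}$ takes the form
$x_1I+x_2B+x_3C+x_4C'$, where $B,C,C'$ are matrices over $k$, and
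$U=I-a^2B^2$ and $U'=I-B^2$ are invertible. Applying $\phi$ to $x_3k^p$, $x_4k^p$,
and $x_2k^p$, one sees that it is full. Direct multiplication gives $\phi\psi=0$ for
\[
\psi=x_1I-x_2B-x_3(I-aB)^{-1}C(I+aB)-x_4(I-B)^{-1}C'(I+B)\,,
\]
so $\Omega M(\phi)\cong M(\psi)$. As $\psi$ satisfies the same conditions as
$\phi$, the module $M(\phi)$ is Koszul.

Two steps replace $(B,C,C')$ by $(B,U^{-1}CU,(U')^{-1}C'U')$. Two triples give
isomorphic modules precisely when they are simultaneously conjugate. For $p=2$
and generic $\phi$, only scalars commute with both $B$ and $C$, or with both $B$
and $C'$. An isomorphism $\Omega^2M(\phi)\cong M(\phi)$ then forces $U$ and $U'$ to
be proportional. As $a^2\ne1$, this means that $B^2$ is a scalar, which fails
generically.
\end{example}

\begin{example}
Let $R'$ be generic of type $(4,3)$ and set $R=R'[z]/(z^2,zR'_1)$. This algebra has
type $(5,3)$, and a Conca generator of $R'$ is one of $R$. One has
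$8<5+\sqrt{13}=2v$, and yet $\LL_{2,8}(R)$ has empty interior.

Indeed, let $\phi'$ be obtained from $\phi\in\bP_{2,2}$ by setting $z=0$. If $\phi$
is full, then so is $\phi'$, and $\Omega_RM(\phi)\cong\Omega_{R'}M(\phi')$. For
every short $R'$-module $X$, the module $\Omega_{R'}X$ is a direct summand of
$\Omega_RX$. Thus, if $M(\phi)$ is Koszul over $R$, then $M(\phi')$ is Koszul over
$R'$. Now apply Theorem~\ref{thm:boundary} and \ref{ch:presentations}.
\end{example}

We close by listing the cases that remain undecided.

\begin{remark}
Let $R$ be generic of type $(e,r)$, with $1\le r\le e-1$. The interior of
$\LL_{p,q}(R)$ is non-empty for $q<vp$ and empty for $q>vp$. Equality forces
$r=e-1$ and $q=(e-1)p$. In that case the interior is non-empty when $p=1$ or
$e\le3$, by \cite{AIS2}, and is empty when $(e,p)=(4,2)$.

We have not determined whether it is empty when $e=4$ and $p\ge3$, or when
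$e\ge5$ and $p\ge2$. The proof of Lemma~\ref{lem:transpose} does not extend to
those cases.
\end{remark}

\end{document}
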